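# The Cameron–Ku conjecture holds for every n ≥ 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Ku conjectured in 2003 that for $n\ge 6$, an intersecting family in $S_n$ that is not contained in a coset of a point stabiliser has at most $(n-1)!-d_{n-1}-d_{n-2}+1$ members, and that the extremal family is unique up to double translation. Ellis proved this for sufficiently large $n$, and Wen and Lv recently proved it for $n\ge 400$. We prove the conjecture in full, without computer search.

## 1. Introduction

Two permutations $\sigma,\tau\in S_n$ *meet* if $\sigma(i)=\tau(i)$ for some $i$. A family $\mathcal A\subseteq S_n$ is *intersecting* if any two of its members meet. A *star* is a set $\{\sigma:\sigma(i)=j\}$, and a family is *centred* if it lies in a star. A *double translate* of $\mathcal A$ is a family $\pi\mathcal A\pi'$ with $\pi,\pi'\in S_n$. Let $d_n$ be the number of derangements in $S_n$.

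Deza and Frankl [3] showed that an intersecting family has at most $(n-1)!$ members. Cameron and Ku [1], and Larose and Malvenuto [8], showed that only stars attain this bound. The family
$$\mathcal C=\{\sigma:\ \sigma(1)=1,\ \sigma(i)=i\text{ for some }i>2\}\cup\{(1\,2)\}$$
is intersecting and non-centred, and has size $(n-1)!-d_{n-1}-d_{n-2}+1$. Cameron and Ku [1] conjectured that for every $n\ge6$ its double translates are exactly the largest non-centred intersecting families.

### Previous results

Ellis [4] proved the conjecture for sufficiently large $n$. He noted that his argument requires $n>10^4$ and asked for a proof for all $n\ge6$. The best range known to me is $n\ge400$. It is the case $t=1$ of a theorem of Wen and Lv [11] on $t$-intersecting families with $n\ge 400t$, proved by spread approximation.

Other stability results also need large $n$. Wang and Xiao [10] determined the largest possible distance of an intersecting family from a centred one for $n\ge500$, and [11] lowers this to $n\ge400$. Inozemtsev and Kupavskii [6] proved a sharp Frankl-type extension of Ellis's theorem for sufficiently large $n$.

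### New results

**Theorem 1.** *Let $n\ge6$ and let $\mathcal A\subseteq S_n$ be a non-centred intersecting family. Then*
$$|\mathcal A|\le (n-1)!-d_{n-1}-d_{n-2}+1,$$
*with equality if and only if $\mathcal A$ is a double translate of $\mathcal C$.*

The range $n\ge6$ is best possible. For $n=5$, the permutations fixing at least two of $1,2,3$ form a non-centred intersecting family of size $14=|\mathcal C|$, which is not a double translate of $\mathcal C$.

The proof also gives an explicit form of Ellis's rough stability theorem [4, Theorem 3.1]. His hypothesis $|\mathcal A|\ge c(n-1)!$ is replaced by $|\mathcal A|\ge4(n-2)!$.

**Theorem 2.** *Let $n\ge6$ and let $\mathcal A\subseteq S_n$ be intersecting, with $|\mathcal A|\ge4(n-2)!$. Then some star contains all but at most $2((n-2)!)^2/|\mathcal A|$ members of $\mathcal A$.*

For sufficiently large $n$, [6] gives sharper bounds. The point of Theorem 2 is that it holds for all $n\ge6$.

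### Method

For $n\ge7$ there are two steps. First, a fourth-moment inequality shows that some star contains more than $3/7$ of $\mathcal A$. Second, an inequality based on the second largest eigenvalue of the derangement graph shows that this star contains almost all of $\mathcal A$.

The spectral framework, the trace estimate and Lemma 7 come from Ellis [4]. The idea of finding a popular star through higher moments of the linear part of $1_{\mathcal A}$ is due to Ellis, Filmus and Friedgut [5], who used the third moment.

For $n=6$ we average over cosets of $\mathrm{PGL}(2,5)$. As I recall, Cameron and Ku report a computer check of this case, so I claim only the proof by hand.

## 2. The spectrum of the derangement graph

In Sections 2–5 we assume $n\ge7$ and put
$$\Lambda=n(n-3),\qquad s=\frac{1.001}{\Lambda},\qquad \nu=\frac{0.935}{\Lambda}.$$
We use the standard identities
$$d_n=n!\sum_{k=0}^n\frac{(-1)^k}{k!}=nd_{n-1}+(-1)^n=(n-1)(d_{n-1}+d_{n-2}).$$
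In particular $d_5=44$, $d_6=265$, $d_7=1854$, $d_8=14833$, and $11/30\le d_k/k!\le3/8$ for $k\ge4$. The sum of the signs of the derangements in $S_k$ is $(-1)^{k-1}(k-1)$; see [4].

Give the real functions on $S_n$ the inner product $\langle u,v\rangle=\mathbb E\,uv$, where the expectation is uniform. Define the self-adjoint operator
$$(Tu)(\sigma)=\frac1{d_n}\sum_{\delta\text{ a derangement}}u(\sigma\delta).$$
If $u$ and $v$ are supported on the same intersecting family, then $\langle u,Tv\rangle=0$.

For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the irreducible character, $f^\lambda$ its degree, and $U_\lambda$ the space of matrix coefficients of the corresponding representation. The spaces $U_\lambda$ form an orthogonal decomposition of the function space, and $\dim U_\lambda=(f^\lambda)^2$. The operator $T$ acts on $U_\lambda$ as a scalar $\theta_\lambda$, and $f^\lambda\theta_\lambda$ is the average of $\chi_\lambda$ over the derangements [4, Theorem 2.3]. Put
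$$U_0=U_{(n)},\qquad U_1=U_{(n-1,1)},\qquad U_2=U_{(n-2,2)}\oplus U_{(n-2,1,1)}.$$
Let $U_3$ be the sum of all the remaining $U_\lambda$, and let $P_i$ be the orthogonal projection onto $U_i$.

These eigenvalues have been studied in detail [2, 7, 9]. We derive the bounds we need directly.

**Lemma 3.** *The eigenvalue of $T$ is $1$ on $U_0$ and $-1/(n-1)$ on $U_1$. Its eigenvalues on $U_2$ lie in $[\nu,s]$, and those on $U_3$ lie in $[-\nu,\nu]$.*

*Proof.* On a derangement with $c$ two-cycles, the characters of $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$ take the values $-1$, $c$ and $1-c$. Their degrees are $n-1$, $\Lambda/2$ and $(\Lambda+2)/2$. This gives the first assertion.

The average of $c$ over the derangements is $\rho/2$, where
$$\rho=\frac{n(n-1)d_{n-2}}{d_n}=1+(-1)^n\frac{n-1}{d_n}.$$
So the eigenvalues on $U_2$ are $\rho/\Lambda$ and $(2-\rho)/(\Lambda+2)$. For $n=7$ these are $66/1854$ and $62/1854$, which lie in $[\nu,s]$. For $n\ge8$ we have $|\rho-1|<0.001$ and $20/21\le\Lambda/(\Lambda+2)<1$, so again both lie in $[\nu,s]$.

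Next,
$$\sum_\lambda(f^\lambda\theta_\lambda)^2=\operatorname{tr}T^2=\frac{n!}{d_n}\le\frac{5040}{1854}<2.7185.$$
The four partitions already treated contribute $2+(\rho/2)^2+(1-\rho/2)^2\ge2.5$. Every other $\lambda$ therefore satisfies
$$|f^\lambda\theta_\lambda|<\sqrt{0.2185}<0.4675.$$
This gives $|\theta_\lambda|\le\nu$ whenever $f^\lambda\ge\Lambda/2$.

For $n\ge9$, the only partitions with $f^\lambda<\Lambda/2$ are $(n)$, $(n-1,1)$ and their conjugates [4, Lemma 2.4]. Up to conjugation, the degrees for the two smaller values of $n$ are:

- $n=7$: $1,6,14,14,15,20,21,35$;
- $n=8$: $1,7,14,20,21,28,35,42,56,64,70,90$.

Thus the only further exceptions are $(4,4)$ and $(2^4)$, of degree $14$.

The formula for the sum of signs gives $|\theta_{(1^n)}|=(n-1)/d_n$ and $|\theta_{(2,1^{n-2})}|=1/d_n$. Both are at most $3/(n\,(n-2)!)<\nu$.

Finally, $\chi_{(4,4)}$ counts invariant $4$-sets minus invariant $3$-sets. Its sum over the derangements is $70d_4^2-56d_3d_5=742$, and its signed sum is $70\cdot9-56\cdot2\cdot4=182$. Hence $\theta_{(4,4)}=53/14833$ and $\theta_{(2^4)}=13/14833$, both less than $\nu$. ∎

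## 3. Squares of linear functions

Let $V$ be the space of real $n\times n$ matrices with all row and column sums zero, with inner product $b\cdot c=\sum b_{ij}c_{ij}$. For $b\in V$ put
$$g_b(\sigma)=\sum_i b_{i,\sigma(i)}.$$
Then $U_1=\{g_b:b\in V\}$. The tensor square of the representation $(n-1,1)$ has constituents $(n)$, $(n-1,1)$, $(n-2,2)$ and $(n-2,1,1)$. Hence $g_b^2\in U_0\oplus U_1\oplus U_2$.

**Lemma 4.** *Let $b\in V$, $g=g_b$ and $w=\sum b_{ij}^2$. Then*
$$\mathbb Eg^2=\frac{w}{n-1},\qquad \mathbb Eg^3=\frac{n}{(n-1)(n-2)}\sum b_{ij}^3,\tag{1}$$
*and*
$$\|P_2(g^2)\|^2\le\frac{2w^2}{\Lambda}.\tag{2}$$

*Proof.* Put
$$p_k=\sum b_{ij}^k,\qquad R=\sum_i\Big(\sum_jb_{ij}^2\Big)^2,\qquad R'=\sum_j\Big(\sum_ib_{ij}^2\Big)^2,$$
and let $H=R+R'$ and $Q=\operatorname{tr}\big((bb^{\mathsf T})^2\big)$.

Write $[k_1,\dots,k_r]$ for the sum of $\prod_t b_{i_tj_t}^{k_t}$ over all ordered $r$-tuples of cells in distinct rows and distinct columns. A random permutation contains a given such tuple with probability $1/(n)_r$, where $(n)_r=n(n-1)\cdots(n-r+1)$.

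Since $b\in V$, the sum of $b$ over $I^c\times J^c$ equals its sum over $I\times J$. We use this to sum out cells that have exponent $1$. It gives
$$[1,1]=w,\qquad[2,1]=p_3,\qquad[3,1]=p_4.$$
Inclusion–exclusion gives $[2,2]=w^2-H+p_4$.

Let $\sum^*$ denote summation over $i\ne k$ and $j\ne l$, and abbreviate $B=b_{ij}+b_{kl}+b_{il}+b_{kj}$. Using $\sum_{k\ne i}b_{kl}=-b_{il}$ and the analogous identity for rows, we obtain
$$[1,1,1]=\sum\nolimits^*b_{ij}b_{kl}B=4p_3$$
and
$$\begin{aligned}[2,1,1]&=\sum\nolimits^*b_{ij}^2b_{kl}B\\&=[3,1]+[2,2]-(R-p_4)-(R'-p_4)=w^2-2H+4p_4.\end{aligned}$$

Summing out the last cell in $[1,1,1,1]$ produces a $3\times3$ block with three diagonal and six off-diagonal entries. Thus $[1,1,1,1]=3[2,1,1]+6Y$, where, after summing out one more cell,
$$\begin{aligned}Y&=\sum\nolimits^*b_{ij}b_{kl}b_{il}B\\&=-(R-p_4)-(R'-p_4)+p_4+(Q-H+p_4)=Q-2H+4p_4.\end{aligned}$$

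Expanding the powers of $g$ gives
$$\mathbb Eg^2=\frac wn+\frac{[1,1]}{(n)_2},\qquad \mathbb Eg^3=\frac{p_3}n+\frac{3[2,1]}{(n)_2}+\frac{[1,1,1]}{(n)_3},$$
$$\mathbb Eg^4=\frac{p_4}n+\frac{4[3,1]+3[2,2]}{(n)_2}+\frac{6[2,1,1]}{(n)_3}+\frac{[1,1,1,1]}{(n)_4}.$$
Substitution yields (1) and
$$(n)_4\,\mathbb Eg^4=n^2(n+1)p_4-3n(n-1)H+3(\Lambda+1)w^2+6Q.\tag{3}$$

Polarising (1), we have for all $c\in V$
$$\langle g_b,g_c\rangle=\frac{b\cdot c}{n-1},\qquad \langle g^2,g_c\rangle=\frac{n}{(n-1)(n-2)}\sum b_{ij}^2c_{ij}.\tag{4}$$
Therefore $P_1(g^2)=\frac n{n-2}g_{b'}$, where $b'$ is the orthogonal projection of the matrix $(b_{ij}^2)$ onto $V$. Since $b'\cdot b'=p_4-H/n+w^2/n^2$, we get
$$\|P_0(g^2)\|^2=\frac{w^2}{(n-1)^2},\qquad \|P_1(g^2)\|^2=\frac{n^2p_4-nH+w^2}{(n-1)(n-2)^2}.$$
Subtracting these from $\mathbb Eg^4$ and using (3),
$$\begin{aligned}(n)_4\|P_2(g^2)\|^2={}&\frac{2n}{n-2}\Big(n(n-1)p_4-(n^2-3n+3)H\Big)\\&+\Big(3\Lambda+3-\Lambda\Big(\frac{n-2}{n-1}+\frac1{n-2}\Big)\Big)w^2+6Q.\end{aligned}$$

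We have $p_4\le H/2$, so the first term is at most $-\Lambda H$. By Cauchy–Schwarz $H\ge2w^2/n$, so $-\Lambda H\le-2(n-3)w^2\le-5w^2$. The second term is at most $(2\Lambda+3)w^2$. Also $Q\le(\operatorname{tr}bb^{\mathsf T})^2=w^2$.

The total is at most $2(\Lambda+2)w^2$. As $(n)_4=\Lambda(\Lambda+2)$, this proves (2). ∎

## 4. Finding a popular star

**Proposition 5.** *Let $\mathcal A\subseteq S_n$ be intersecting. Suppose that $n=7$ and $|\mathcal A|\ge412$, or that $n\ge8$ and $|\mathcal A|\ge4(n-2)!$. Then some star contains more than $\frac37|\mathcal A|$ members of $\mathcal A$.*

*Proof.* Let $X_{ij}$ be the proportion of members of $\mathcal A$ that map $i$ to $j$. Suppose that $X_{ij}\le3/7$ for all $i,j$. Define $b\in V$ by $b_{ij}=X_{ij}-1/n$, and put
$$g=g_b,\qquad w=b\cdot b,\qquad M=\frac{n!}{|\mathcal A|},\qquad\varphi=M1_{\mathcal A},\qquad W_i=\|P_i\varphi\|^2.$$
Note that $\langle\varphi,u\rangle$ is the average of $u$ over $\mathcal A$. In particular $\langle\varphi,g_c\rangle=b\cdot c$ for $c\in V$, so (4) gives $P_1\varphi=(n-1)g$. Hence
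$$W_0=1,\qquad W_1=(n-1)w,\qquad W_0+W_1+W_2+W_3=M.$$

By Lemma 3,
$$0=\langle\varphi,T\varphi\rangle\ge1-w+\nu(W_2-W_3).$$
Put $\varepsilon=(n-1)\nu$, which lies in $(0,1)$. Eliminating $W_3$ gives
$$1+2\nu W_2\le(1-\varepsilon)w+\nu(M-1).\tag{5}$$

We now bound $W_2$ from below. The average of $g$ over $\mathcal A$ is $w$, so $\langle\varphi,g^2\rangle\ge w^2$. By our assumption, $\sum b_{ij}^3\le(\frac37-\frac1n)w$. Thus (1) gives
$$\langle\varphi,P_2(g^2)\rangle=\langle\varphi,g^2\rangle-\mathbb Eg^2-(n-1)\mathbb Eg^3\ge w(w-\gamma),$$
where
$$\gamma=\frac37-\frac1{7(n-2)}+\frac1{n-1}.$$

Let $z=\max(w-\gamma,0)$. Cauchy–Schwarz and (2) give $W_2\ge\Lambda z^2/2$, so $2\nu W_2\ge0.935z^2$. We also have $w\le\gamma+z$ and
$$(1-\varepsilon)z-0.935z^2\le\frac{(1-\varepsilon)^2}{3.74}.$$
Therefore (5) implies
$$1\le(1-\varepsilon)\gamma+\frac{(1-\varepsilon)^2}{3.74}+\nu(M-1).\tag{6}$$

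*Case $n=7$.* Here $\gamma=17/30$, $1-\varepsilon<0.8$ and $M\le5040/412$. The three terms in (6) are less than $0.4534$, $0.1712$ and $0.3752$ respectively. Their sum is less than $1$, a contradiction.

*Case $n\ge8$.* Since $\varepsilon>0.935/(n-1)$,
$$\gamma\le\frac37+\frac6{7(n-1)}\le\frac37+0.92\,\varepsilon.$$
Both $\frac37+\frac1{3.74}$ and $0.92-\frac1{3.74}$ are less than $0.696$. So the first two terms in (6) sum to at most
$$0.696(1-\varepsilon)(1+\varepsilon)<0.696.$$
Since $M\le n(n-1)/4$, the last term satisfies
$$\nu(M-1)\le0.935\,\frac{n^2-n-4}{4n(n-3)}\le0.935\cdot\frac{13}{40}<0.304.$$
The middle inequality is equivalent to $(n-8)(3n-5)\ge0$. Again (6) fails. ∎

## 5. Theorem 1 for n ≥ 7, and Theorem 2

The next lemma uses the fact that both the star and the part of $\mathcal A$ outside it are intersecting.

**Lemma 6.** *Let $\mathcal A$ be intersecting and let $S$ be a star. Put $F=\mathcal A\cap S$ and $G=\mathcal A\setminus S$, and write $|F|=x(n-1)!$ and $|G|=y(n-1)!$. If $y>0$, then $x<1$ and*
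$$\frac{x}{1-x}\le s(n-1)^2\left(\frac sy+\frac{1-s}{n}\right).\tag{7}$$

*Proof.* A permutation outside $S$ fails to meet exactly $d_n/(n-1)$ members of $S$. Hence $x<1$, and $T1_S$ equals $1/(n-1)$ outside $S$.

By Lemma 3 the operator
$$L=sI-T+(1-s)P_0$$
is positive semidefinite. Let $u=1_F-x1_S$, $v=1_G$ and $\beta=\mathbb Ev=y/n$. Then
$$\mathbb Eu=0,\qquad\|u\|^2=\frac{x(1-x)}n,\qquad\langle u,v\rangle=0.$$
Since $S$ and $\mathcal A$ are intersecting,
$$\langle u,Tu\rangle=\langle v,Tv\rangle=\langle1_F,Tv\rangle=0.$$
It follows that
$$\langle u,Lu\rangle=\frac{sx(1-x)}n,\qquad \langle v,Lv\rangle=s\beta+(1-s)\beta^2,\qquad \langle u,Lv\rangle=\frac{x\beta}{n-1}.$$
If $x>0$, the inequality $\langle u,Lv\rangle^2\le\langle u,Lu\rangle\langle v,Lv\rangle$ rearranges to (7). If $x=0$, then (7) is trivial. ∎

The following observations are from the proof of the main theorem of [4]. They hold for all $n\ge4$.

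**Lemma 7.** *Let $\mathcal A,S,F,G$ be as in Lemma 6.*

*(a) If $|G|=1$, then $\mathcal A$ is contained in a double translate of $\mathcal C$.*

*(b) If $|G|\ge2$, then $|F|\le(n-1)!-d_{n-1}-2d_{n-2}$.*

*Proof.* We may assume that $S$ is the stabiliser of $1$.

(a) Since $S_n\setminus S=S(1\,2)S$, we may also assume that $G=\{(1\,2)\}$. Then $\mathcal A\subseteq\mathcal C$.

(b) A permutation outside $S$ has exactly $n-2$ cells in $\{2,\dots,n\}^2$, and these determine it. So for distinct $\tau,\tau'\in G$ there are $i,j\ge2$ with $\tau(i)=j\ne\tau'(i)$.

Exactly $d_{n-1}+d_{n-2}$ members of $S$ fail to meet $\tau$. The members of $S$ that map $i$ to $j$ all meet $\tau$. At least $d_{n-2}$ of them fail to meet $\tau'$, since this only requires avoiding a partial matching on an $(n-2)\times(n-2)$ board. These two excluded sets are disjoint, which gives the bound. ∎

### Proof of Theorem 2 for n ≥ 8

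Take the star $S$ given by Proposition 5, and use the notation of Lemma 6. We may assume that $G\ne\emptyset$. Put
$$m=n-1,\qquad\xi=mx,\qquad\eta=my,\qquad k=\xi+\eta=\frac{|\mathcal A|}{(n-2)!}\ge4.$$
Then $\xi>12/7$. Also put
$$\kappa=sm^2=\frac{1.001\,m^2}{m^2-m-2}.$$
Since $m\ge7$, we have $\kappa<1.23$ and
$$(1-x)\kappa\le1.001\,\frac{m^2-12m/7}{m^2-m-2}\le1.001.$$

Inequality (7) gives
$$\frac x{1-x}\le\frac{\kappa^2}{m\eta}+\frac\kappa n.\tag{8}$$
Multiplying by $m(1-x)$, we get $\xi\le1.001(\kappa/\eta+1)$, and therefore
$$\eta(\xi-1.01)\le1.24.$$
The two factors on the left have sum at least $2.99$, and the second exceeds $1/2$. If $\eta\ge1/2$, their product would be at least $0.5\cdot2.49>1.24$. Hence
$$\eta<\tfrac12.\tag{9}$$
It follows that $\eta\le1.24/(k-1.51)\le2/k$, where the last step uses $k\ge4$. Since $|G|=\eta(n-2)!$, this is the required bound. ∎

For $n=6$ and $n=7$ we have $4(n-2)!>|\mathcal C|$, as $96>68$ and $480>412$. In these cases Theorem 2 follows from Theorem 1.

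### Proof of Theorem 1 for n ≥ 7

Let $\mathcal A$ be non-centred and intersecting, with $|\mathcal A|\ge|\mathcal C|$. For $n=7$ we have $|\mathcal C|=412$. For $n\ge8$,
$$|\mathcal C|>\Big(1-\frac38\cdot\frac n{n-1}\Big)(n-1)!\ge\frac47(n-1)!\ge4(n-2)!.$$
So Proposition 5 applies. Let $S$ be the star it provides. Since $\mathcal A$ is non-centred, $G\ne\emptyset$. By Lemma 7(a) it suffices to rule out $|G|\ge2$, so suppose that $|G|\ge2$.

*Case $n\ge8$.* We keep the notation of the previous proof. By Lemma 7(b), $|G|>d_{n-2}$, so $\eta>11/30$. By (9), $y<1/14$, so $x>4/7-1/14=1/2$. Now (8) gives
$$1<\frac x{1-x}\le\frac{1.23^2}{7\cdot11/30}+\frac{1.23}8<0.75,$$
a contradiction.

*Case $n=7$.* Let $t=|F|$. Proposition 5 and Lemma 7(b) give $177\le t\le367$. Also $|G|\ge412-t$. With $s=0.03575$, inequality (7) gives
$$\frac t{720-t}\le\frac{33.2}{412-t}+0.178.$$
Equivalently,
$$(412-t)(1.178\,t-128.16)-33.2\,(720-t)\le0.$$
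The left side is concave in $t$. It exceeds $850$ at $t=177$ and exceeds $1960$ at $t=367$. So it is positive on the whole interval, a contradiction. ∎

## 6. Theorem 1 for n = 6

Identify the six points with $\mathbb F_5\cup\{\infty\}$, and let $\Gamma=\mathrm{PGL}(2,5)$. This is a subgroup of index $6$ in $S_6$. Its elements are:

- the $20$ *lines* $x\mapsto ax+b$ with $a\ne0$, which fix $\infty$;
- the $100$ *hyperbolas* $h=(p,q,r):x\mapsto q+r/(x-p)$ with $r\ne0$.

Throughout this section, lines have finite nonzero slope.

Elements of $\Gamma$ with matrices $N,N'$ meet if and only if $N\operatorname{adj}N'$ has an eigenvalue in $\mathbb F_5$. Since $-4=1$, this is equivalent to
$$\operatorname{tr}(N\operatorname{adj}N')\in Z(\det N\det N'),\qquad\text{where }Z(D)=\{t:t^2+D\in\{0,\pm1\}\}.$$
Explicitly,
$$Z(1)=\{0,\pm2\},\quad Z(-1)=\{0,\pm1\},\quad Z(2)=\{\pm2\},\quad Z(-2)=\{\pm1\}.$$
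The $20$ translates of these four sets are distinct.

The hyperbola $h=(p,q,r)$ has matrix $\begin{pmatrix}q&r-pq\\1&-p\end{pmatrix}$, with determinant $-r$. So the line $ax+b$ meets $h$ if and only if
$$b\in B_a(h):=q-ap+Z(-ar).\tag{10}$$
Two hyperbolas meet if and only if
$$(p-p')(q-q')-r-r'\in Z(rr').\tag{11}$$
We will also use the fact that any three distinct elements of $\mathbb F_5$ include a pair differing by $\pm1$ and a pair differing by $\pm2$.

**Lemma 8.** *An intersecting subset of $\Gamma$ that contains exactly $k$ hyperbolas, where $1\le k\le5$, has at most $11$ members.*

*Proof.* Divide the hyperbolas into two classes, according to whether $r=\pm1$ or $r=\pm2$. The set $B_a(h)$ has size $3$ if $ar=\pm1$, and size $2$ otherwise. Thus a hyperbola meets exactly $10$ lines. At most $8$ lines meet both of two hyperbolas from different classes.

The set $B_a(h)$ determines $r$ and $q-ap$. So distinct hyperbolas have the same set $B_a$ for at most one slope $a$. Consequently at most $7$ lines meet both of two distinct hyperbolas from the same class, and equality requires such a slope.

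We claim that at most $6$ lines meet all of three distinct, pairwise meeting hyperbolas from the same class. Suppose that $7$ do. Then the first two hyperbolas have the same set $B_a$ for some $a$. All lines meeting both of them meet the third, so the third has this set $B_a$ too. Hence the three hyperbolas share $r$ and $q-ap$, and have distinct values of $p$.

For each pair put $\Delta=a(p-p')^2$. By (11),
$$(\Delta-2r)^2+r^2=\Delta^2(1+r/\Delta)\in\{0,\pm1\}.$$
Both $\Delta=a$ and $\Delta=-a$ occur, and $\Delta^2=\pm1$. So $1+r/a$ and $1-r/a$ both lie in $\{0,\pm1\}$. No nonzero value of $r/a$ has this property, which proves the claim.

For $k=1,2,3,4,5$ the number of lines is therefore at most $10,8,7,7,6$ respectively. ∎

**Lemma 9.** *Every intersecting set $\mathcal K\subseteq\Gamma$ of size $12$ is centred.*

*Proof.* Six members of $\mathcal K$ lie in one coset of $\mathrm{PSL}(2,5)\cong A_5$. The quotient of any two of them has order $2$, $3$ or $5$. Order $3$ is impossible, because the quotient lies in a point stabiliser of $\Gamma$, which has order $20$.

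Suppose all these quotients have order $2$. Then their matrices have trace zero. So the matrices of the six members are pairwise orthogonal for the symmetric bilinear form $\operatorname{tr}(N\operatorname{adj}N')$. They are non-isotropic, since $\operatorname{tr}(N\operatorname{adj}N)=2\det N\ne0$. This is impossible in a space of dimension $4$.

So some quotient has order $5$. All elements of order $5$ are conjugate in $\Gamma$. After a double translation within $\Gamma$, we may therefore assume that $\mathcal K$ contains the lines $x+1$ and $x-1$.

Suppose that $\mathcal K$ is not centred. Then it contains a hyperbola, and by Lemma 8 it contains at least six.

For a hyperbola put $z=q-p$, and call $u=(p+q)/2$ its *label*. The triple $(r,z,u)$ determines the hyperbola. By (10), the hyperbolas meeting both $x+1$ and $x-1$ are of three types:
$$\text{I}:\ (r,z)=(1,0),\qquad\text{II}:\ (r,z)=(2,0),\qquad\text{III}:\ (r,z)=(-1,\pm1).$$
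Conjugation by a translation preserves the two lines and the types, and shifts all labels by the same amount.

With $\delta=u-u'$ we have $(p-p')(q-q')=\delta^2+(z-z')^2$. So (11) gives the following conditions for two distinct hyperbolas to meet.

| Types | Condition | Allowed $\delta$ |
|---|---|---|
| I, I | $\delta^2-2\in Z(1)$ | $\pm2$ |
| I, II | $\delta^2+2\in Z(2)$ | $0,\pm1$ |
| I, III | $\delta^2+1\in Z(-1)$ | $0,\pm2$ |
| II, III | $\delta^2\in Z(-2)$ | nonzero |
| III, III with $z\ne z'$ | $\delta^2+1\in Z(1)$ | nonzero |

In particular, the members of $\mathcal K$ of types II and III have distinct labels, so there are at most five of them. Hence there is at least one member of type I. By the first row there are at most two.

If there are two, shift their labels to $\pm1$. Then any member of type II has label $0$, and any member of type III has label $\pm1$. This leaves at most five hyperbolas in all, a contradiction.

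So there is exactly one member of type I, and we shift its label to $0$. There are then exactly six hyperbolas, and the other five use all five labels. Those with labels $\pm1$ have type II, and those with labels $\pm2$ have type III.

Thus $\mathcal K$ contains $(1,1,2)$, $(-1,-1,2)$ and a hyperbola $h$ with $r=-1$. By (10), the lines meeting the first two of these are
$$x\pm1,\qquad -x,\qquad 2x\pm1,\qquad -2x\pm2.$$
The set $B_2(h)$ is a translate of $\{\pm2\}$, so it does not contain both $1$ and $-1$. The set $B_{-2}(h)$ is a translate of $\{\pm1\}$, so it does not contain both $2$ and $-2$. Hence $\mathcal K$ contains at most five lines, and $|\mathcal K|\le11$, a contradiction. ∎

### Completion of the proof

Let $\mathcal A\subseteq S_6$ be non-centred and intersecting, with $|\mathcal A|\ge|\mathcal C|=68$. Some coset of $\Gamma$ contains at least $12$ members of $\mathcal A$. By Lemma 9, after a double translation we may assume that $\mathcal A$ contains $12$ of the $20$ lines.

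Let $\tau\in\mathcal A$ satisfy $\tau(\infty)\ne\infty$. Its graph has exactly four points in $\mathbb F_5^2$, and these determine $\tau$. Each of the four points lies on four lines, and any two are joined by a line.

If no three of the points are collinear, then $\tau$ meets $16-6=10$ lines. If exactly three are collinear, it meets $16-2-3=11$ lines. Since $\tau$ meets at least $12$ lines, all four points lie on a line $\ell$. Let $e$ be the fifth point of $\ell$ in $\mathbb F_5^2$. The set $E(\tau)$ of lines that do not meet $\tau$ has seven members: the four other lines parallel to $\ell$, and the three other lines through $e$.

Suppose that $\tau'\ne\tau$ is a second such member of $\mathcal A$, with corresponding $\ell'$ and $e'$.

- If $\ell$ and $\ell'$ have different slopes, then $E(\tau')$ contains four lines with the slope of $\ell'$, while $E(\tau)$ contains only one. So $|E(\tau)\cup E(\tau')|\ge10$.
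- If they have the same slope, then $e\ne e'$, since otherwise $\tau=\tau'$. At most one line passes through both $e$ and $e'$. So $|E(\tau)\cup E(\tau')|\ge9$.

In either case $\mathcal A$ contains at most $11$ lines, a contradiction.

Since $\mathcal A$ is non-centred, exactly one of its members lies outside the stabiliser of $\infty$. By Lemma 7(a) and the assumption $|\mathcal A|\ge|\mathcal C|$, the family $\mathcal A$ is a double translate of $\mathcal C$. This completes the proofs of Theorems 1 and 2. ∎

## References

1. P. J. Cameron and C. Y. Ku, Intersecting families of permutations, *European J. Combin.* 24 (2003), 881–890.
2. Y.-P. Deng and X.-D. Zhang, A note on eigenvalues of the derangement graph, *Ars Combin.* 101 (2011).
3. M. Deza and P. Frankl, On the maximum number of permutations with given maximal or minimal distance, *J. Combin. Theory Ser. A* 22 (1977), 352–360.
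4. D. Ellis, A proof of the Cameron–Ku conjecture, *J. London Math. Soc.* 85 (2012), 165–190; arXiv:0807.3118.
5. D. Ellis, Y. Filmus and E. Friedgut, A quasi-stability result for dictatorships in $S_n$, *Combinatorica* 35 (2015); arXiv:1209.5557.
6. E. Inozemtsev and A. Kupavskii, Frankl's diversity theorem for permutations, arXiv:2602.11796.
7. C. Y. Ku and D. B. Wales, Eigenvalues of the derangement graph, *J. Combin. Theory Ser. A* 117 (2010), 289–312.
8. B. Larose and C. Malvenuto, Stable sets of maximal size in Kneser-type graphs, *European J. Combin.* 25 (2004), 657–673.
9. P. Renteln, On the spectrum of the derangement graph, *Electron. J. Combin.* 14 (2007), R82.
10. J. Wang and J. Xiao, A note on the maximum diversity of intersecting families in the symmetric group, preprint, 2025.
11. J. Wen and B. Lv, Sharp stability for cross $t$-intersecting families of permutations in the linear range, arXiv:2609.14409.
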